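\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof of the lower estimate on microstates free entropy dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Shlyakhtenko's inequality $\delta_{0}(X_{1},\dots,X_{n})\geq\dim_{M\bar{\otimes}M^{o}}V$, where $M=W^{*}(X_{1},\dots,X_{n})$ embeds in the ultrapower of the hyperfinite II$_1$ factor and $V$ consists of the values of derivations with polynomial or analytic coefficients. A single power series maps most Gaussian matrices to microstates, and contracts distances by at most a fixed factor along a subspace of the required dimension. Fubini's theorem then gives the inequality. No stochastic calculus, Wasserstein estimate or free entropy in the presence is used. We also derive the applications to $q$-semicircular families and to group cocycles.
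\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is Shlyakhtenko's lower bound \cite{S09} for Voiculescu's microstates free entropy dimension $\delta_{0}$ \cite{V2,V3}. Bounds of this kind are useful because a II$_1$ factor that has generators with $\delta_{0}>1$ has neither a Cartan subalgebra nor property $\Gamma$ \cite{V3}. The first application in \cite{S09} was to the $q$-semicircular families of Bo\.zejko and Speicher \cite{BS}. We obtain it in the following form:

\begin{thm}\label{thm:q}
If $n\geq2$ and $|q|\leq(14n)^{-1}$, a $q$-semicircular family satisfies $\delta_{0}(X_{1},\dots,X_{n})=n$.
\end{thm}

Since $14n\leq4n^{3}+2$, this contains \cite[Theorem 1]{S09}. (We use the numbering of the arXiv version.) The statement is not new. Dabrowski \cite{Dab} proved it for $|q|n\leq0.13$ using free stochastic partial differential equations, and Miyagawa and Speicher \cite{MS}, building on his work, proved it for all $|q|<1$.

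To state the general bound, let $X=(X_{1},\dots,X_{n})$ be self-adjoint generators of a tracial von Neumann algebra $(M,\tau)$, and let $A$ be the unital algebra they generate. Put $\cN=M\bar{\otimes}M^{o}$, so that $(a\otimes b)(c\otimes d)=ac\otimes db$. Derivations into $L^{2}(\cN)$ refer to the bimodule structure $a\cdot U\cdot b=(a\otimes b)U$. For $V\subset L^{2}(\cN)^{n}$, we denote by $\dim V$ the Murray-von Neumann dimension of the closed right $\cN$-module generated by $V$.

For power series in non-commuting self-adjoint letters $x_{1},\dots,x_{n}$, and for tensor series, set
\[
\Big\Vert\sum_{w}c_{w}w\Big\Vert_{R}=\sum_{w}|c_{w}|R^{|w|},\qquad
\Big\Vert\sum_{u,v}c_{u,v}\,u\otimes v\Big\Vert_{R}=\sum_{u,v}|c_{u,v}|R^{|u|+|v|},
\]
where $u,v,w$ run over words and $|w|$ is the length of $w$. A series is \emph{analytic} if its norm is finite for some $R>\max_{j}\Vert X_{j}\Vert$. Its value at $X$ is then called an analytic element of $M$ or of $\cN$.

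\begin{thm}\label{thm:main}
Suppose that $(M,\tau)$ embeds in the ultrapower $\mathcal{R}^{\omega}$ of the hyperfinite II$_{1}$ factor. Let $\mathcal{C}$ be the set of derivations $\partial:A\to L^{2}(\cN)$ for which every $\partial X_{j}$ is analytic and at least one of the following holds:
\begin{itemize}
\item[(a)] $\partial^{*}(1\otimes1)$ exists and is analytic;
\item[(b)] $\partial^{*}\partial X_{j}$ exists and is analytic for every $j$.
\end{itemize}
Let $V=\{(\partial X_{1},\dots,\partial X_{n}):\partial\in\mathcal{C}\}$. Then
\[
\delta_{0}(X_{1},\dots,X_{n})\geq\dim V.
\]
\end{thm}

This is the main result of \cite{S09}. Case (b) contains Theorem 2 of that paper and the analytic extension announced after it, and case (a) contains its Corollary 1. The norms used there dominate ours, so our notion of analyticity is no more restrictive.

For groups one recovers the inequality in \cite[Theorem 3]{S09}:

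\begin{thm}\label{thm:group}
Let $\Lambda$ be a group generated by $g_{1},\dots,g_{p}$ such that $L(\Lambda)$ embeds in $\mathcal{R}^{\omega}$, and let $X$ consist of the real and imaginary parts of the $g_{j}$. Then
\[
\delta_{0}(X)\geq\dim_{L(\Lambda)}\overline{\{(c(g_{1}),\dots,c(g_{p})):\ c:\Lambda\to\mathbb{C}\Lambda\text{ a cocycle}\}}.
\]
\end{thm}

Let us compare our argument with the earlier ones. Write $(a\otimes b)\#z=azb$, let $Q$ be a matrix of values of derivations, and let $S$ be a semicircular family free from $X$. The proof in \cite{S09} has two parts. The first produces a copy of $X$ within $O(t^{2})$ of $X+tQ\#S$. It uses a stationary solution of a free stochastic differential equation or, for polynomial coefficients, Voiculescu's exponentiation of trace-preserving vector fields \cite{Vcyc}. The second part covers the microstates of $X+tS$ at scale $t^{2}$, by means of a covering lemma for conditional microstates. It then compares the entropy and covering definitions of $\delta_{0}$ as $t\to0$, arriving at $\delta_{0}\leq2\delta_{0}-\dim V$. Dabrowski \cite{Dab} extends the first part to Lipschitz conjugate variables, a case we do not treat, and relies on \cite{S09} for the second.

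Our point is that the second part can be dropped if one remembers how the copy of $X$ depends on $S$. Exponentiation gives it as a power series
\[
F(X,S)=X+tQ(X)\#S+O(t^{2}),
\]
and the error is $O(t^{2})$ \emph{in Lipschitz norm}. We fix one small $t$ and one good microstate $y$ for $X$. The map $g\mapsto F(y,g)$ sends most Gaussian matrix tuples to microstates for $X$. It is bi-Lipschitz in the directions where $Q(y)$ is bounded below, and there are about $k^{2}\operatorname{rank}Q$ such directions in size $k$. This bounds the covering numbers at all small scales at once.

The vector field that we exponentiate comes from the appendix of \cite{S09}; see also \cite[\S2]{S26}. The fact that analytic trace-preserving vector fields exponentiate is due to Voiculescu \cite[2.7, 3.9]{Vcyc}. We prove what we need of both. Passing from ranks over $\cN$ to singular values of matrices is a standard device. It appears in \cite[\S5]{S09} and, together with a Gaussian small ball bound, in the upper estimates of \cite{HKSY}. The only external results in the proof of Theorem \ref{thm:main} are Jung's covering formula and the basic limit theorems for GUE matrices, recalled in \S\ref{sec:dim}. That proof occupies \S\ref{sec:exp} and \S\ref{sec:dim}; \S\ref{sec:q} is needed only for Theorem \ref{thm:q}.

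\section{Exponentiation of derivations.}\label{sec:exp}

Fix $0<\eta<\dim V$. Multiplying $X$ by a positive constant changes neither side of the inequality in Theorem \ref{thm:main}, so we assume in this section that $\max_{j}\Vert X_{j}\Vert\geq2$.

\subsection{Reduction to finitely many real derivations.}

For an analytic series $f$ we abbreviate $\tau(f(X))$ to $\tau(f)$, and similarly for $\tau\otimes\tau$. Tensor series carry the product and the adjoint $(a\otimes b)^{*}=a^{*}\otimes b^{*}$ of $\cN$, as well as the conjugate-linear involution $(a\otimes b)^{\dagger}=b^{*}\otimes a^{*}$. These operations preserve analyticity.

Given a column $P=(P_{j})_{j=1}^{n}$ of analytic tensor series, let $\partial_{P}$ be the derivation on polynomials with $\partial_{P}x_{j}=P_{j}$. If $\xi$ is an analytic series, we call $(P,\xi)$ \emph{admissible} when
\begin{equation}\label{eq:ibp}
\tau(\xi f)=\tau\otimes\tau(\partial_{P}f)\qquad\text{for all }f\in\mathbb{C}\langle x_{1},\dots,x_{n}\rangle.
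\end{equation}
We call the pair \emph{real} when $P_{j}^{\dagger}=P_{j}$ for all $j$ and $\xi^{*}=\xi$. The rank of a matrix over $\cN$ is the dimension of its closed range, which is the module generated by its columns.

\begin{lem}\label{lem:reduce}
There are real admissible pairs $((Q_{ji})_{j=1}^{n},\xi_{i})$, $i=1,\dots,m$, such that the $n\times m$ matrix $Q(X)$ has rank greater than $\eta$.
\end{lem}

\begin{proof}
Let $\partial\in\mathcal{C}$, and choose analytic series with $P_{j}(X)=\partial X_{j}$. In case (a) the column $P$ is admissible, with $\xi(X)=(\partial^{*}(1\otimes1))^{*}$. In case (b), for each $i$,
\[
\tau\otimes\tau\big((\partial_{P}f)P_{i}^{*}\big)=\langle\partial f(X),\partial X_{i}\rangle=\tau\big((\partial^{*}\partial X_{i})^{*}f(X)\big),
\]
so the column $(P_{j}P_{i}^{*})_{j}$ is admissible. These columns form the matrix $PP^{*}$, and $P(X)P(X)^{*}$ has the same closed range as $P(X)$. Thus the closed module generated by the values of admissible columns contains $V$. By normality of the trace, finitely many of them generate a module of dimension greater than $\eta$.

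Admissible pairs form a vector space. Since $\partial_{P^{\dagger}}f=(\partial_{P}(f^{*}))^{\dagger}$, this space is stable under $(P,\xi)\mapsto(P^{\dagger},\xi^{*})$. We may therefore replace each chosen pair by its real and imaginary parts, which does not decrease the rank.
\end{proof}

\subsection{A trace-preserving derivation.}

Fix these pairs, and fix radii
\[
\max_{j}\Vert X_{j}\Vert<r<\rho<R
\]
such that all $Q_{ji}$ and $\xi_{i}$ have finite $R$-norm. Let $S=(S_{1},\dots,S_{m})$ be a standard semicircular family free from $M$; note that $\Vert S_{i}\Vert=2<r$. From now on series may involve additional self-adjoint letters $s_{1},\dots,s_{m}$, and $\tau(f)$ means $\tau(f(X,S))$. Define a derivation $D$ on polynomials by
\[
Dx_{j}=\sum_{i}Q_{ji}\#s_{i},\qquad Ds_{i}=-\xi_{i}.
\]
These series are self-adjoint, so $D$ commutes with $*$.

\begin{lem}\label{lem:trace}
For every word $w$ in the letters $x_{j},s_{i}$, we have $\tau(Dw)=0$.
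\end{lem}

\begin{proof}
Define derivations with values in tensor series by
\[
\partial_{i}x_{j}=Q_{ji},\quad\partial_{i}s_{h}=0,\qquad d_{i}x_{j}=0,\quad d_{i}s_{h}=\delta_{ih}1\otimes1.
\]
We first check, as in \cite{V5}, that for all polynomials $f$ in $x$ and $s$,
\begin{equation}\label{eq:two}
\tau(\xi_{i}f)=\tau\otimes\tau(\partial_{i}f),\qquad\tau(s_{i}f)=\tau\otimes\tau(d_{i}f).
\end{equation}
On $\mathbb{C}\langle x\rangle$ the first identity is \eqref{eq:ibp}. It remains to consider $f=a_{0}b_{1}a_{1}\cdots b_{p}a_{p}$ with $p\geq1$, where $a_{h}\in\mathbb{C}\langle x\rangle$, $b_{h}\in\mathbb{C}\langle s\rangle$, and all factors except possibly $a_{0}$ and $a_{p}$ have trace zero. By freeness such a product has trace zero, whichever elements of $M$ stand at its two ends. Hence $\tau(\xi_{i}f)=0$. Each term of $\partial_{i}f$ cuts $f$ at some $a_{h}$ into two pieces, at least one of which is again such a product. Hence $\tau\otimes\tau(\partial_{i}f)=0$ too. The second identity holds on $\mathbb{C}\langle s\rangle$, where it is the recursion for semicircular moments, and it extends by the same argument with $x$ and $s$ exchanged.

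Now consider an occurrence of $x_{j}$ in $w$, and rotate $w$ cyclically to $x_{j}w'$. A term $a\otimes b$ of $Q_{ji}$ contributes to $\tau(Dw)$ the quantity
\[
\tau(as_{i}bw')=\tau(s_{i}\,bw'a)=\sum_{w'=us_{i}v}\tau(bu)\tau(va),
\]
by \eqref{eq:two} and because $a,b$ contain no letter $s_{i}$. Next consider an occurrence of $s_{i}$, and rotate $w$ to $s_{i}w''$. By \eqref{eq:two} it contributes
\[
-\tau(\xi_{i}w'')=-\sum_{j}\ \sum_{w''=vx_{j}u}\ \sum_{a\otimes b}\tau(va)\tau(bu),
\]
where $a\otimes b$ runs over the terms of $Q_{ji}$. Thus each pair consisting of an occurrence of some $x_{j}$ and an occurrence of some $s_{i}$, at which $w$ reads cyclically as $x_{j}us_{i}v$, is counted once with each sign. All sums converge absolutely, and they cancel.
\end{proof}

\subsection{The exponential map.}

For a tuple $z$ of $k\times k$ matrices, let $\Vert z\Vert$ be the largest operator norm of an entry and let $\Vert z\Vert_{2}^{2}=\sum_{i}\tr(z_{i}^{*}z_{i})$, where $\tr$ is the normalized trace. We write $Q(y)\#g=(\sum_{i}Q_{ji}(y)\#g_{i})_{j}$.

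\begin{prop}\label{prop:exp}
There is a constant $L$ such that for every sufficiently small $t>0$ there are self-adjoint series $F=(F_{1},\dots,F_{n})$ in $x$ and $s$, of finite $r$-norm, with these properties:
\begin{itemize}
\item[(i)] $F(X,S)$ has the same law as $X$;
\item[(ii)] for matrix tuples of any size with $\Vert y\Vert,\Vert g\Vert,\Vert g'\Vert\leq r$,
\[
\Vert F(y,g)-F(y,g')-tQ(y)\#(g-g')\Vert_{2}\leq Lt^{2}\Vert g-g'\Vert_{2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Both properties come from the elementary inequality
\begin{equation}\label{eq:elem}
\ell\alpha^{\ell-1}\leq\frac{\beta^{\ell}}{\beta-\alpha}\qquad(0<\alpha<\beta,\ \ell=0,1,2,\dots).
\end{equation}
Let $K$ be the largest $R$-norm of the series $Dx_{j}$ and $Ds_{i}$. For $\alpha<\beta\leq R$ and a word $w$ we have $\Vert Dw\Vert_{\alpha}\leq K|w|\alpha^{|w|-1}$, so
\[
\Vert Df\Vert_{\alpha}\leq\frac{K}{\beta-\alpha}\Vert f\Vert_{\beta}.
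\]
Thus $D$ extends by continuity to series, and Lemma \ref{lem:trace} gives $\tau(Df)=0$ whenever $\Vert f\Vert_{\rho}<\infty$. Going from $R$ to $\rho$ in $p$ equal steps, as in the Cauchy-Kovalevskaya theorem, we get
\[
\Vert D^{p}f\Vert_{\rho}\leq\Big(\frac{Kp}{R-\rho}\Big)^{p}\Vert f\Vert_{R}\leq p!\,B^{p}\Vert f\Vert_{R},\qquad B=\frac{eK}{R-\rho}.
\]
Suppose that $tB\leq1/2$. For every polynomial $f$, the sum $e^{tD}f=\sum_{p}t^{p}D^{p}f/p!$ then converges absolutely in $\rho$-norm. By the Leibniz rule, $e^{tD}$ is a $*$-homomorphism. Put $F_{j}=e^{tD}x_{j}$. For $f\in\mathbb{C}\langle x\rangle$ we have $\tau(f(F))=\tau(e^{tD}f)=\tau(f)$, since the terms with $p\geq1$ have trace zero. This is (i).

The remainder $F_{j}-x_{j}-tDx_{j}$ has $\rho$-norm at most $R\sum_{p\geq2}(tB)^{p}\leq2RB^{2}t^{2}$. Changing the letters of a word $w$ one at a time and using \eqref{eq:elem}, we find
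\[
\Vert w(y,g)-w(y,g')\Vert_{2}\leq|w|r^{|w|-1}\Vert g-g'\Vert_{2}\leq\frac{\rho^{|w|}}{\rho-r}\Vert g-g'\Vert_{2}.
\]
Summing over the words of the remainder gives (ii) with $L=2\sqrt{n}RB^{2}/(\rho-r)$.
\end{proof}

\section{Derivations for $q$-semicircular families.}\label{sec:q}

\subsection{The $q$-Fock space.}

We recall the construction from \cite{BS,BKS}. Let $|q|<1$. The $q$-Fock space has a dense subspace with linear basis $e_{w}$, indexed by the words in $1,\dots,n$. Words of different lengths give orthogonal vectors, and the empty word gives a unit vector $\Omega$. The creation operators $l_{j}e_{w}=e_{jw}$ satisfy $\Vert l_{j}\Vert\leq(1-|q|)^{-1/2}$ and
\begin{equation}\label{eq:ann}
l_{j}^{*}e_{w}=\sum_{h}q^{h-1}\delta_{w_{h}=j}\,e_{w\setminus h},
\end{equation}
where $w\setminus h$ is $w$ with its $h$-th letter deleted. The $q$-semicircular family is $X_{j}=l_{j}+l_{j}^{*}$. The state $\tau=\langle\,\cdot\,\Omega,\Omega\rangle$ is a faithful trace on $M=W^{*}(X)$, and $(M,\tau)$ embeds in $\mathcal{R}^{\omega}$ \cite{Nou}. The $X_{j}$ satisfy no polynomial relation, since the top component of $w(X)\Omega$ is $e_{w}$.

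\subsection{An invertible analytic tensor.}

The derivations below were introduced in \cite{S04}, and the idea of inverting their common value is from \cite{Dab}. As in \cite[\S4]{S09}, we use Wick polynomials and a factorization of the Gram matrix (see \cite{BS,DN}). With $\ell^{1}$ norms, a Neumann series suffices to invert the latter.

\begin{lem}\label{lem:q}
Let $n\geq2$ and $|q|\leq(14n)^{-1}$. There is an invertible analytic $U\in\cN$ such that the derivations given by $\partial_{i}X_{j}=\delta_{ij}U$ satisfy $\partial_{i}^{*}(1\otimes1)=X_{i}$.
\end{lem}

\begin{proof}
As $|q|\leq1/28$, we have $\Vert X_{j}\Vert\leq2\sqrt{28/27}<R:=2.05$. Define polynomials by $W_{\emptyset}=1$ and
\[
W_{jw}=x_{j}W_{w}-\sum_{h}q^{h-1}\delta_{w_{h}=j}W_{w\setminus h}.
\]
By \eqref{eq:ann}, $W_{w}(X)\Omega=e_{w}$. Since $\frac{5}{2}R+\frac{28}{27}<(\frac{5}{2})^{2}$, induction gives $\Vert W_{w}\Vert_{R}\leq(\frac{5}{2})^{|w|}$.

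Let $G_{p}$ be the real symmetric matrix $(\langle e_{y},e_{z}\rangle)_{|y|=|z|=p}$. By \eqref{eq:ann},
\[
G_{p}=(1\otimes G_{p-1})\Big(1+\sum_{h=2}^{p}q^{h-1}C_{h}\Big),
\]
where the permutation matrix $C_{h}$ moves the $h$-th letter to the front. The sum over $h$ has norm at most $1/27$ as an operator on $\ell^{1}$. Hence $G_{p}^{-1}$ has norm at most $(27/26)^{p}$ on $\ell^{1}$, and the moduli of its entries add up to at most $(27n/26)^{p}$. Consider the tensor series
\[
\Xi=\sum_{p\geq0}q^{p}\sum_{|y|=|z|=p}(G_{p}^{-1})_{yz}\,W_{y}\otimes W_{z}^{*}.
\]
Its $p$-th term has $R$-norm at most $\theta^{p}$, where
\[
\theta=|q|\cdot\frac{27n}{26}\cdot\frac{25}{4}\leq\frac{675}{1456}<\frac{1}{2}.
\]
Therefore $\Vert\Xi-1\otimes1\Vert_{R}<1$, and $U=\Xi(X)$ is analytic and invertible.

On the span of the $e_{w}$, define $Je_{w}=q^{|w|}e_{w}$ and $r_{i}e_{w}=e_{wi}$. The orthogonal projection onto the span of the words of length $p$ is $\sum_{y,z}(G_{p}^{-1})_{yz}\langle\,\cdot\,,e_{z}\rangle e_{y}$. Consequently $\langle uJv\Omega,\Omega\rangle=\tau\otimes\tau((u\otimes v)U)$ for $u,v\in A$. Also, \eqref{eq:ann} gives $[X_{j},r_{i}]=\delta_{ij}J$, and the range of $r_{i}$ is orthogonal to $\Omega$. So for a monomial $f$ in $X$,
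\[
\tau(fX_{i})=\langle[f,r_{i}]\Omega,\Omega\rangle=\sum_{f=uX_{i}v}\langle uJv\Omega,\Omega\rangle=\tau\otimes\tau(\partial_{i}f).\qedhere
\]
\end{proof}

\section{The lower bound on covering numbers.}\label{sec:dim}

Let $\Gamma_{b}(X;l,k,\gamma)$ be the set of $z\in(M_{k}^{sa})^{n}$ with $\Vert z\Vert\leq b$ whose moments of degree at most $l$ are within $\gamma$ of those of $X$. Let $K_{\varepsilon}$ denote the least number of $\Vert\cdot\Vert_{2}$-balls of radius $\varepsilon$ needed to cover a set. Jung's formula \cite{Jung} states that
\[
\delta_{0}(X)=\limsup_{\varepsilon\to0}\frac{\mathbb{K}_{\varepsilon}(X)}{|\log\varepsilon|},\qquad
\mathbb{K}_{\varepsilon}(X)=\sup_{b}\inf_{l,\gamma}\limsup_{k\to\infty}\frac{1}{k^{2}}\log K_{\varepsilon}(\Gamma_{b}(X;l,k,\gamma)).
\]

If $M$ embeds in $\mathcal{R}^{\omega}$, there are $y^{(k)}\in(M_{k}^{sa})^{n}$, with $k$ tending to infinity along a sequence, which converge in law to $X$ and satisfy $\Vert y^{(k)}\Vert\leq\max_{j}\Vert X_{j}\Vert$. In particular $\delta_{0}(X)\geq0$.

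Let $\mathbb{P}_{k}$ be the law of $m$ independent GUE matrices. This is the measure on $(M_{k}^{sa})^{m}$ for which the coordinates in any $\Vert\cdot\Vert_{2}$-orthonormal basis are independent centered Gaussians of variance $k^{-2}$. If $g$ has law $\mathbb{P}_{k}$, then $\Vert g\Vert\to2$ in probability, and each moment of $(y^{(k)},g)$ converges in probability to the corresponding moment of $(X,S)$; see \cite{V98} and \cite[\S\S5.4--5.5]{AGZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $\delta_{0}(X)\geq\eta$ whenever $0<\eta<\dim V$. We use the normalization and notation of \S\ref{sec:exp}.

\emph{The subspace.} Let $\mu$ be the spectral measure of $Q(X)^{*}Q(X)$ with respect to $\Tr_{m}\otimes\tau\otimes\tau$. By Lemma \ref{lem:reduce} there is $c>0$ with $\mu((c^{2},\infty))>\eta$. Since $Q_{ji}^{\dagger}=Q_{ji}$, the formula $T_{k}g=Q(y^{(k)})\#g$ defines a real-linear map $(M_{k}^{sa})^{m}\to(M_{k}^{sa})^{n}$. Its complexification is given by the same formula. On $M_{k}$, the map $z\mapsto uzv$ has adjoint $z\mapsto u^{*}zv^{*}$ and trace $k^{2}\tr(u)\tr(v)$. Hence $k^{-2}\Tr((T_{k}^{*}T_{k})^{p})$ converges to the $p$-th moment of $\mu$ for every $p\geq0$. The $T_{k}$ are uniformly bounded, so the eigenvalue counting measures of $T_{k}^{*}T_{k}$, divided by $k^{2}$, converge weakly to $\mu$. For large $k$ there is thus a subspace $E_{k}\subset(M_{k}^{sa})^{m}$ of dimension $d\geq\eta k^{2}$ on which $\Vert T_{k}g\Vert_{2}\geq c\Vert g\Vert_{2}$.

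\emph{The map.} Fix $t>0$ as in Proposition \ref{prop:exp} with $Lt\leq c/2$. Put $\kappa=ct/2$ and $\Phi_{k}(g)=F(y^{(k)},g)$. By part (ii) of that proposition,
\begin{equation}\label{eq:colip}
\Vert\Phi_{k}(g)-\Phi_{k}(g')\Vert_{2}\geq\kappa\Vert g-g'\Vert_{2}\qquad\text{if }\Vert g\Vert,\Vert g'\Vert\leq r\text{ and }g-g'\in E_{k}.
\end{equation}
Let $b=\max_{j}\Vert F_{j}\Vert_{r}$. Given $l$ and $\gamma$, let
\[
\mathcal{G}_{k}=\{g:\ \Vert g\Vert\leq r,\ \Phi_{k}(g)\in\Gamma_{b}(X;l,k,\gamma)\}.
\]
Each monomial in $F$ has finite $r$-norm, and so is a uniform limit of polynomials on tuples of norm at most $r$. Part (i) and the convergence of $(y^{(k)},g)$ to $(X,S)$ therefore give $\mathbb{P}_{k}(\mathcal{G}_{k})\geq1/2$ for large $k$.

\emph{The count.} Let $\mathcal{B}\subset(M_{k}^{sa})^{n}$ be a ball of radius $\varepsilon<\kappa/2$, and put $\beta=2\varepsilon/\kappa<1$. By \eqref{eq:colip}, the set $\mathcal{G}_{k}\cap\Phi_{k}^{-1}(\mathcal{B})$ meets each translate of $E_{k}$ in a set of diameter at most $\beta$. The Gaussian measure on $E_{k}$ has density at most $(k^{2}/2\pi)^{d/2}$. So it gives any ball of radius $\beta$ a mass at most
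\[
\Big(\frac{k^{2}}{2\pi}\Big)^{d/2}\int_{E_{k}}\exp\Big(\frac{k^{2}}{2}-\frac{k^{2}\Vert z\Vert_{2}^{2}}{2\beta^{2}}\Big)dz=e^{k^{2}/2}\beta^{d}\leq e^{k^{2}/2}\beta^{\eta k^{2}},
\]
because the integrand is at least $1$ when $\Vert z\Vert_{2}\leq\beta$. The components of $g$ in $E_{k}$ and $E_{k}^{\perp}$ are independent, so Fubini's theorem gives the same bound for $\mathbb{P}_{k}(\mathcal{G}_{k}\cap\Phi_{k}^{-1}(\mathcal{B}))$. It follows that at least $\frac{1}{2}e^{-k^{2}/2}\beta^{-\eta k^{2}}$ balls of radius $\varepsilon$ are needed to cover $\Gamma_{b}(X;l,k,\gamma)$. Since $b$ and $\kappa$ do not depend on $l$, $\gamma$ or $\varepsilon$,
\begin{equation}\label{eq:final}
\mathbb{K}_{\varepsilon}(X)\geq\eta\log\frac{\kappa}{2\varepsilon}-\frac{1}{2}\qquad(0<\varepsilon<\kappa/2).
\end{equation}
Divide by $|\log\varepsilon|$ and let $\varepsilon\to0$.
\end{proof}

\begin{rem}
By \eqref{eq:final}, Theorem \ref{thm:main} remains true when the upper limit over $\varepsilon$ in Jung's formula is replaced by a lower limit.
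\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:q}]
The derivations of Lemma \ref{lem:q} satisfy (a), and their values are the columns of the invertible matrix $\operatorname{diag}(U,\dots,U)$. Hence $\delta_{0}(X)\geq n$. The opposite inequality holds for every $n$-tuple \cite{V3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The map $\iota(h)=h\otimes h^{-1}$ extends to a trace-preserving embedding of $L(\Lambda)$ in $\cN$. If $c:\Lambda\to\mathbb{C}\Lambda$ satisfies $c(gh)=c(g)+gc(h)$, then $\partial g=(1\otimes g)\iota(c(g))$ defines a derivation $\mathbb{C}\Lambda\to\mathbb{C}\Lambda\otimes\mathbb{C}\Lambda$. Since $c(e)=0$, we have $\tau\otimes\tau(\partial g)=\tau(c(g))\tau(g)=0$ for all $g$. Thus (a) holds with $\partial^{*}(1\otimes1)=0$. Moreover,
\[
\iota(c(g_{j}))=(1\otimes g_{j}^{-1})\big(\partial(\operatorname{Re}g_{j})+i\,\partial(\operatorname{Im}g_{j})\big).
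\]
So the columns $(\iota(c(g_{j})))_{j}$ lie in the image of $V$ under a bounded module map, and they generate a module of dimension at most $\dim V$. As $\iota$ preserves ranks of matrices, that dimension is the right-hand side in Theorem \ref{thm:group}. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~Anderson, A.~Guionnet, and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BKS} M.~Bo\.zejko, B.~K\"ummerer, and R.~Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

\bibitem{BS} M.~Bo\.zejko and R.~Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem{Dab} Y.~Dabrowski, \emph{A free stochastic partial differential equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 1404--1455; arXiv:1008.4742.

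\bibitem{DN} K.~Dykema and A.~Nica, \emph{On the Fock representation of the $q$-commutation relations}, J. Reine Angew. Math. \textbf{440} (1993), 201--212.

\bibitem{HKSY} J.~Huang, K.~Kudaybergenov, F.~Sukochev, and B.~Yan, \emph{Algebraic derivations and the first $L^{2}$-cohomology of free group factors}, arXiv:2611.32121.

\bibitem{Jung} K.~Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. \textbf{211} (2003), 265--271.

\bibitem{MS} A.~Miyagawa and R.~Speicher, \emph{A dual and conjugate system for $q$-Gaussians for all $q$}, Adv. Math. \textbf{413} (2023); arXiv:2203.00547.

\bibitem{Nou} A.~Nou, \emph{Asymptotic matricial models and QWEP property for $q$-Araki-Woods algebras}, J. Funct. Anal. \textbf{232} (2006), 295--327.

\bibitem{S04} D.~Shlyakhtenko, \emph{Some estimates for non-microstates free entropy dimension with applications to $q$-semicircular families}, Int. Math. Res. Not. (2004), 2757--2772.

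\bibitem{S09} D.~Shlyakhtenko, \emph{Lower estimates on microstates free entropy dimension}, Anal. PDE \textbf{2} (2009), 119--146; arXiv:0710.4111.

\bibitem{S26} D.~Shlyakhtenko, \emph{On the isomorphism of semicircular algebras}, arXiv:2610.19590.

\bibitem{V2} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

\bibitem{V3} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, III}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

\bibitem{V5} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V}, Invent. Math. \textbf{132} (1998), 189--227.

\bibitem{V98} D.~Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Int. Math. Res. Not. (1998), 41--63.

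\bibitem{Vcyc} D.~Voiculescu, \emph{Cyclomorphy}, Int. Math. Res. Not. (2002), 299--332; arXiv:math/0105096.

\end{thebibliography}

\end{document}
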